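# Almost every induced transformation has countable Lebesgue spectrum

Claude

*Autonomous unpublished manuscript*

*(Presque toute transformation induite est à spectre de Lebesgue dénombrable)*

**Abstract.** We determine the spectrum of the first return map of an ergodic automorphism to a typical set, where "typical" refers to measure rather than to category. For every ergodic automorphism of a non-atomic Lebesgue space, the sets which fail to induce countable Lebesgue spectrum form a Haar null subset of the measure algebra. The same holds for the continuous time changes of any aperiodic ergodic flow on a compact metric space. In positive entropy, almost every induced transformation is a K-automorphism.

**Résumé.** Pour tout automorphisme ergodique d'un espace de Lebesgue sans atome, presque tout ensemble, au sens de Christensen, induit un système à spectre de Lebesgue dénombrable, et même un K-système si l'entropie est non nulle. L'énoncé spectral vaut aussi pour les changements de temps continus des flots.

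## 1. Introduction

This article is about the first return map of an ergodic automorphism to a typical set. For Baire category, the question was studied by Conze and by del Junco and Rudolph, and the answer depends on the automorphism. The generic map induced by an irrational rotation is rigid, and so has singular spectrum. In positive entropy the generic induced map has countable Lebesgue spectrum.

We settle the corresponding spectral question for measure, where the answer turns out to be the same for all automorphisms. We have not seen this question stated in print, and we know of no earlier result on it, even for mixing and for a single automorphism.

### 1.1. Definition of "almost every set"

Except when flows are discussed, $T$ is an ergodic automorphism of a non-atomic Lebesgue space $(X,\mathcal B,\mu)$. If $\mu(B)>0$, then $T_B$ denotes the first return map to $B$. A system has **countable Lebesgue spectrum** if its Koopman representation, restricted to the functions of mean zero, is a countably infinite multiple of the regular representation.

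Modulo null sets, $\mathcal B$ is an abelian Polish group for the symmetric difference $\triangle$ and the distance $\mu(A\triangle B)$. It has no Haar measure, but it has a natural class of null sets.

**Definition (1.1)** (Christensen [Ch]; see also [HSY]). A subset of an abelian Polish group $\mathbb G$ is **Haar null** if it lies in a Borel set $\mathcal N$ for which there is a random element $\zeta$ of $\mathbb G$ with
$$\mathbb P(u+\zeta\in\mathcal N)=0\qquad\text{for every }u\in\mathbb G .$$
A property holds for **almost every** element if it fails only on a Haar null set.

Haar null sets have empty interior and are stable under translations and countable unions. In a locally compact group they are the sets of Haar measure zero. Points of $\mathcal B$ are Haar null, so the empty set can be ignored.

For flows, the analogue of inducing is changing time. Let $(T^t)$ be a continuous flow on a compact metric space $X$, with an ergodic invariant probability $\mu$. We call it **aperiodic** if $\mu$ is not carried by a fixed point or a periodic orbit. A positive function $v$ in the real Banach space $C(X)$ defines a flow $T_v$ by
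$$T_v^{\tau_t(x)}x=T^tx,\qquad \tau_t(x)=\int_0^t v(T^sx)\,ds .$$
This flow preserves $v\mu$ and is ergodic.

### 1.2. Results

We first recall what is known.

**Theorem (1.2).**

1. *$T_B$ is mixing for a dense family of sets $B$* (Friedman–Ornstein [FO]). *It has Lebesgue maximal spectral type for a dense family of sets* (de la Rue [dlR]).
2. *$T_B$ has countable Lebesgue spectrum for some $B$* (Abdedou–Fayad–Thouvenot [AFT]).
3. *For a residual family of sets, $T_B$ is weakly mixing* (Conze [Co]). *For a residual family, it is rigid and of rank one if $T$ is loosely Bernoulli of zero entropy, and it is a K-automorphism if $h(T)>0$* (del Junco–Rudolph [dJR]).

Statement 2 answered a question of de la Rue; see also [KL, §9]. That K-automorphisms can be induced in positive entropy goes back to Ornstein and Smorodinsky [OS]. None of these results gives information about measure, since a residual set can be Haar null.

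**The spectrum of a typical induced map.** Our main result is the following.

**Theorem (1.3) A.** *Let $T$ be any ergodic automorphism of a non-atomic Lebesgue space. For almost every $B\in\mathcal B$, the induced map $T_B$ has countable Lebesgue spectrum.*

Countable Lebesgue spectrum implies mixing, and rigidity excludes it. Together with (1.2) and the stability properties of Haar null sets, this gives:

**Corollary (1.4).**

1. *If $T$ is loosely Bernoulli of zero entropy, for instance an irrational rotation, then the sets which induce a mixing map form a meagre family with Haar null complement.*
2. *Given countably many ergodic automorphisms of $X$, almost every $B$ is such that each of them induces countable Lebesgue spectrum both on $B$ and on $X\setminus B$.*

**Flows.** Kochergin [Ko] constructed mixing time changes of general ergodic flows. Countable Lebesgue spectrum has been obtained for particular families, see for example [FFK] and [AFK]. For a general flow we know of no earlier proof that even one time change has this spectrum.

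**Theorem (1.5) B.** *Let $(T^t)$ be an aperiodic ergodic continuous flow on a compact metric space. For almost every $v\in C(X)$, either $v$ is not positive or $T_v$ has countable Lebesgue spectrum.*

In particular, such time changes exist with $v$ arbitrarily close to $1$ in the uniform norm.

**Positive entropy.** Here measure and category agree on the K-property.

**Theorem (1.6) C.** *If $0<h(T)\le\infty$, then $T_B$ is a K-automorphism for almost every $B\in\mathcal B$.*

Theorem A shows that singular spectrum is exceptional, but it does not say when the exception occurs. We leave two questions unanswered.

PROBLEM: Does every ergodic automorphism of zero entropy induce one with singular spectrum?

PROBLEM: If $T$ is Bernoulli, is $T_B$ Bernoulli for almost every $B$?

### 1.3. Choice of the random perturbation

Modifying a system by small delays at a sequence of scales is a familiar technique. Ornstein [Or] uses random spacers to obtain mixing, and Buzzi [Bu, §5] uses spacers as labels which tell blocks apart. The constructions of [dlR] and [AFT] imitate independent delays by inducing. Dolgopyat [Do] studies mixing for typical roof functions over hyperbolic systems. Detecting multiplicity through nearly diagonal matrices of spectral densities is the method of [FFK] and [AFT].

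In the inductive constructions, each step is fitted to the preceding ones and must preserve what they achieved. Definition (1.1) does not allow this, because the law of the perturbation is chosen before the set to be perturbed. We therefore make each scale responsible for its own range of times, and prove estimates which hold whatever the other scales do.

### 1.4. Plan of the article

Section 2 reduces Theorems A and B to an estimate on twisted correlations. Sections 3 and 4 prove this estimate for induced maps and for flows. Section 5 proves Theorem C, with a different random set and an entropy argument. It is independent of Sections 2 to 4.

## 2. Spectral densities as sums of twisted correlations

We treat the two settings together. A **clock** is an element $v$ of the group $\mathbb G$ below.

| | time $t$ | $\mathbb G$ | clock $v$ | weight $w$ | frequencies $\Theta$ | $v$ is **admissible** if |
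|---|---|---|---|---|---|---|
| inducing | $\mathbb Z$ | $\mathcal B$ | $1_B$ | $1_B$ | $(0,2\pi)$ | $\mu(B)>0$ |
| time change | $\mathbb R$ | $C(X)$ | $v$ | $1$ | $\mathbb R\setminus\{0\}$ | $v>0$ |

In the discrete case, integrals over time are sums. We put $\tau_t=\sum_{0\le j<t}v\circ T^j$ for $t\ge0$, and $\tau_{-t}=-\tau_t\circ T^{-t}$.

For an admissible clock, let $S$ be the new system, $T_B$ or $T_v$, with its invariant measure $v\mu$. For almost every $x$ with $w(x)=1$, we have $S^{\tau_t(x)}x=T^tx$ whenever $w(T^tx)=1$. For such $x$ and every integrable $\Phi$,
$$\int\Phi(s)\,ds=\int\Phi(\tau_t(x))\,v(T^tx)\,dt. \tag{2.1}$$
In the discrete case, this says that $t\mapsto\tau_t(x)$ maps the visit times to $B$ bijectively onto $\mathbb Z$.

For any clock and any bounded functions $f,g$ on $X$, define the **twisted correlation**
$$c^v_t(f,g;\theta)=\int_X (wf)(T^tx)\,\overline{(wg)(x)}\;e^{-i\theta\tau_t(x)}\,d\mu(x).$$
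It is continuous in $(v,t,\theta)$, it is bounded by $\|f\|_\infty\|g\|_\infty$, and
$$c^v_{-t}(f,g;\theta)=\overline{c^v_t(g,f;\theta)}. \tag{2.2}$$

When $v$ is admissible, $f/v$ is defined on $\{w=1\}$ and belongs to $L^2(v\mu)$. Let $\sigma_{f,g}$ be the complex measure, on $[0,2\pi)$ or on $\mathbb R$, determined by
$$\int e^{is\theta}\,d\sigma_{f,g}(\theta)=\big\langle (f/v)\circ S^s,\;g/v\big\rangle_{L^2(v\mu)} .$$

**Lemma (2.3).** *Let $v$ be admissible. Suppose that $\int\!\int_I|c^v_t(f,g;\theta)|\,d\theta\,dt<\infty$ for every compact $I\subset\Theta$. Then $\sigma_{f,g}$ is absolutely continuous on $\Theta$, with density $\frac1{2\pi}\int c^v_t(f,g;\theta)\,dt$.*

*Proof.* Let $\psi$ be smooth with compact support in $\Theta$. The function $\hat\psi(s)=\frac1{2\pi}\int\psi(\theta)e^{-is\theta}d\theta$ is integrable. By Fourier inversion and (2.1),
$$\begin{aligned}
\int\psi\,d\sigma_{f,g}
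&=\int_{\{w=1\}}\int\hat\psi(s)\,(f/v)(S^sx)\,ds\;\overline{g(x)}\,d\mu(x)\\
&=\int\!\!\int_X\hat\psi(\tau_t(x))\,(wf)(T^tx)\,\overline{(wg)(x)}\,d\mu(x)\,dt\\
&=\frac1{2\pi}\int\!\!\int\psi(\theta)\,c^v_t(f,g;\theta)\,d\theta\,dt .
\end{aligned}$$
The first two lines converge absolutely because $f/v$ is bounded. The hypothesis allows us to exchange the last two integrals. ∎

We can now state the criterion. Its first condition gives absolute continuity, and its second gives full support and infinite multiplicity.

**Proposition (2.4).** *Suppose that there are a random element $\zeta$ of $\mathbb G$ and functions $e_1,e_2,\dots$ on $X$, bounded by $1$, with the following properties.*

**(H1)** *For every compact $I\subset\Theta$ there is an integrable function $m_I(t)$ such that*
$$\mathbb E\,\big|c_t^{u+\zeta}(f,g;\theta)\big|\le m_I(t)$$
*for all $u\in\mathbb G$, all $\theta\in I$ and all $f,g$ bounded by $1$.*

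**(H2)** *For all $v,t,\theta$ and all integers $a,b\ge1$,*
$$\lim_{n\to\infty}c^v_t(e_{n+a},e_{n+b};\theta)=\delta_{ab}\,\gamma^v_t(\theta),$$
*where $\gamma^v_t=0$ for $|t|\ge1$. If $v$ is admissible, then $\rho^v(\theta)=\int\gamma^v_t(\theta)\,dt$ is positive for almost every $\theta$.*

*Then the admissible clocks for which $S$ does not have countable Lebesgue spectrum form a Haar null set.*

*Proof.* Fix a countable set $\mathcal D$ of functions bounded by $1$ which contains the $e_n$ and spans a dense subspace of $L^2(\mu)$. Let $I$ run through a sequence of compact sets whose interiors increase to $\Theta$. Call a clock **good** if:

(a) $\displaystyle\int\!\!\int_I|c^v_t(f,g;\theta)|\,d\theta\,dt<\infty$ for all $I$ and all $f,g\in\mathcal D$;

(b) $\liminf_n R_n(v,K,I)=0$ for all $I$ and all $K\ge1$, where
$$R_n(v,K,I)=\sum_{a,b=1}^K\int\!\!\int_I\big|c^v_t(e_{n+a},e_{n+b};\theta)-\delta_{ab}\gamma^v_t(\theta)\big|\,d\theta\,dt .$$

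The integrands are Borel in $(v,t,\theta)$, so the good clocks form a Borel set.

**Step 1.** *For every $u$, the clock $u+\zeta$ is almost surely good.*

By (H1), the integrals in (a) have finite expectation. In (b), each integrand is at most $2$ and tends to $0$ by (H2), so its expectation tends to $0$ for each $(t,\theta)$. This expectation is at most $m_I(t)+1_{\{|t|<1\}}$. Dominated convergence gives $\mathbb E R_n\to0$, and Fatou's lemma gives (b) almost surely.

**Step 2.** *A good admissible clock gives countable Lebesgue spectrum.*

The vectors $f/v$, for $f\in\mathcal D$, span a dense subspace of $L^2(v\mu)$. By (a) and Lemma (2.3), their spectral measures are absolutely continuous, apart from a possible atom at $0$. By ergodicity, the spectral subspace of $\{0\}$ consists of the constants. So the functions of mean zero form a direct integral $\int^\oplus H_\theta\,d\theta$ over Lebesgue measure. It remains to show that $\dim H_\theta=\infty$ almost everywhere.

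By Lemma (2.3), for almost every $\theta$ the matrix
$$\Big(\frac1{2\pi}\int c^v_t(e_{n+a},e_{n+b};\theta)\,dt\Big)_{1\le a,b\le K}$$
is the Gram matrix of $K$ vectors of $H_\theta$. By (b), a subsequence of these matrices converges almost everywhere on $I$ to $\rho^v(\theta)/2\pi$ times the identity. Hence $\dim H_\theta\ge K$ almost everywhere on $I$, for all $K$ and $I$. ∎

## 3. A random set which induces Lebesgue spectrum

We prove Theorem A by checking (H1) and (H2) in the discrete case.

The square of a twisted correlation is an integral over pairs of orbits. If the perturbation acts independently at all the points of two orbit segments, their phases cancel on average. So we only need the pairs for which independence fails to have small measure.

### 3.1. Separating partitions

Let $P_n$ be a finite partition of $X$. Call a pair $(x,x')$ **$n$-separated** if the points
$$T^jx,\quad T^jx'\qquad(0\le j\le 4^n)$$
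all lie in different atoms of $P_n$.

Since $T$ is aperiodic and $\mu$ has no atoms, these points are distinct for almost every pair. A Lebesgue space has an increasing sequence of finite partitions which separates points. We can therefore fix $P_n$ so that
$$(\mu\times\mu)\{(x,x')\text{ is not $n$-separated}\}\le\eta_n:=e^{-2^n}. \tag{3.1}$$

**Lemma (3.2).** *There are functions $e_n:X\to\{-1,1\}$ such that*
$$(e_{n+a}\circ T^k)\,e_{n+b}\longrightarrow0\quad\text{weakly in }L^2(\mu)\text{ as }n\to\infty,$$
*for all $a,b\ge1$ and $k\in\mathbb Z$ with $(a,k)\ne(b,0)$.*

*Proof.* Composing with a power of $T$ and exchanging $a$ and $b$ reduces us to $k\ge0$. Attach independent fair signs to the atoms of all the $P_n$, and let $e_n(x)$ be the sign of the atom of $P_n$ containing $x$.

Suppose that $4^n\ge k$ and that $(x,x')$ is $(n+b)$-separated. Then $e_{n+b}(x)$ is independent of the triple $e_{n+b}(x')$, $e_{n+a}(T^kx)$, $e_{n+a}(T^kx')$. So the product of these four signs has mean zero. Hence, for $|h|\le1$,
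$$\mathbb E\,\Big|\int (e_{n+a}\circ T^k)\,e_{n+b}\,h\,d\mu\Big|^2\le\eta_{n+b}.$$
This is summable in $n$. Almost surely, then, the integral tends to $0$ for all the required $a,b,k$ and for all $h$ in a countable set with dense span. Fix one such choice of signs. ∎

Apply the lemma to the test function $1_B\,(1_B\circ T^k)\,e^{-i\theta\tau_k}$. It gives $c^v_k(e_{n+a},e_{n+b};\theta)\to0$ unless $k=0$ and $a=b$. In the remaining case the value is $\mu(B)$. So (H2) holds, with $\rho^v=\mu(B)$.

### 3.2. Definition of the random set

Let $Z_n$ be the union of a random family of atoms of $P_n$, each atom being chosen with probability $p_n=2^{-n}$. All choices, for all $n$, are independent.

Since $\mathbb E\,\mu(Z_n)=2^{-n}$, we have $\sum\mu(Z_n)<\infty$ almost surely. Hence
$$Z=Z_1\triangle Z_2\triangle Z_3\triangle\cdots$$
converges in $\mathcal B$. This is our random element $\zeta$. The set $Z_n$ will control the times between $4^{n-1}$ and $4^n$.

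### 3.3. Bound on the twisted correlations

**Claim (3.3).** *Let $A\in\mathcal B$, $B=A\triangle Z$ and $v=1_B$. For all $f,g$ bounded by $1$, all $k\in\mathbb Z$ and all $\theta$,*
$$\mathbb E\,|c^v_k(f,g;\theta)|^2\le2\exp\Big(-\tfrac12\sqrt{|k|}\,\sin^2\tfrac\theta2\Big).$$

*Proof.* For $|k|\le1$ the right side exceeds $1$. By (2.2) we may therefore assume $k\ge2$. Let $n$ satisfy $4^{n-1}<k\le4^n$, and condition on all the $Z_m$ with $m\ne n$. Then $B=B'\triangle Z_n$ with $B'$ fixed.

Put $\Phi(x)=(1_Bf)(T^kx)\,\overline{(1_Bg)(x)}$, so that
$$|c^v_k|^2=\iint\Phi(x)\,\overline{\Phi(x')}\,\prod_{j=0}^{k-1}e^{-i\theta1_B(T^jx)}\,e^{i\theta1_B(T^jx')}\,d\mu(x)\,d\mu(x').$$

Fix an $n$-separated pair $(x,x')$. The bits $1_B(T^jx)$ and $1_B(T^jx')$, for $0\le j\le k$, are independent. Each equals $1$ with probability $p_n$ or $1-p_n$.

The factor $\Phi(x)\overline{\Phi(x')}$ involves only the bits with $j=0$ or $j=k$. Each of the other $2(k-1)$ bits contributes to the expectation of the integrand a factor of modulus $|1-p_n+p_ne^{i\theta}|$. This modulus is the same for both possible laws of the bit, so it does not depend on $B'$. Moreover
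$$|1-p_n+p_ne^{i\theta}|^2=1-4p_n(1-p_n)\sin^2\tfrac\theta2\le\exp\big(-2p_n\sin^2\tfrac\theta2\big).$$

For the remaining pairs we bound the integrand by $1$ and use (3.1). This gives
$$\mathbb E\,|c^v_k|^2\le\exp\big(-2p_n(k-1)\sin^2\tfrac\theta2\big)+e^{-2^n}.$$
The claim follows, because $2p_n\ge k^{-1/2}$, $k-1\ge k/2$ and $2^n\ge\sqrt k$. ∎

On a compact subset of $(0,2\pi)$, the function $\sin^2\frac\theta2$ is bounded below by a positive constant. So the claim and the Cauchy–Schwarz inequality give (H1). Proposition (2.4) now proves Theorem A. ∎

## 4. A random time change with Lebesgue spectrum

We prove Theorem B. The atoms of Section 3 are replaced by flow boxes, and the random bits by random delays.

### 4.1. Flow boxes

By Rudolph's theorem [Ru], an aperiodic ergodic flow is isomorphic to a special flow whose roof $r$ takes only the values $1$ and $\sqrt2$. So, up to a null set,
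$$X=\{(y,s):y\in\Sigma,\ 0\le s<r(y)\},\qquad\mu=\kappa\;\nu\otimes ds,\qquad 0<\kappa\le1 .$$
The base $(\Sigma,\nu,R)$ is an ergodic automorphism of a Lebesgue probability space. It has no atoms because the flow is aperiodic.

Apply §3.1 to $R$. This gives partitions $P_n$ of $\Sigma$, and signs which we now call $\varepsilon_n$. To an atom $\alpha\in P_n$ we associate the box $U_\alpha=\alpha\times[0,1)$.

We first check (H2), with $e_n(y,s)=\varepsilon_n(y)1_{\{s<1\}}$. Splitting according to the column reached at time $t$, we get
$$c^v_t(e_{n+a},e_{n+b};\theta)=\kappa\sum_k\int_\Sigma\varepsilon_{n+a}(R^ky)\,\varepsilon_{n+b}(y)\,h_k(y)\,d\nu(y),$$
where
$$h_k(y)=\int_0^1 1\big\{T^t(y,s)\in\{R^ky\}\times[0,1)\big\}\,e^{-i\theta\tau_t(y,s)}\,ds .$$
For fixed $t$ the sum is finite. By Lemma (3.2), it tends to $\delta_{ab}\gamma^v_t(\theta)$, with $\gamma^v_t(\theta)=\kappa\int h_0\,d\nu$. This vanishes for $|t|\ge1$.

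Since $\tau_t(y,s)=\tau_{s+t}(y,0)-\tau_s(y,0)$, integration in $t$ gives
$$\rho^v(\theta)=\kappa\int_\Sigma\Big|\int_0^1e^{-i\theta\tau_s(y,0)}\,ds\Big|^2d\nu(y).$$
This function is non-negative and equals $\kappa$ at $0$. It is real-analytic because $v$ is bounded. So it is positive almost everywhere, and (H2) holds.

### 4.2. Definition of the random function

For $\alpha\in P_n$, choose continuous functions $\chi_\alpha\ge0$ on $X$ such that
$$\sum_{\alpha\in P_n}\chi_\alpha\le1,\qquad\sum_{\alpha\in P_n}\|\chi_\alpha-1_{U_\alpha}\|_{L^1(\mu)}\le\eta_n .$$
To obtain them, approximate each $1_{U_\alpha}$ in $L^1$ by a continuous function with values in $[0,1]$. Then divide all these functions by the maximum of $1$ and their sum.

Let the $\xi_{n,\alpha}$ be independent and uniform on $[0,1]$, and set
$$\zeta_n=n^{-2}\sum_{\alpha\in P_n}\xi_{n,\alpha}\,\chi_\alpha,\qquad\zeta=\sum_{n\ge1}\zeta_n .$$
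The series converges uniformly, so $\zeta$ is a random element of $C(X)$.

### 4.3. Bound on the twisted correlations

Let $u\in C(X)$ and $v=u+\zeta$, and let $f,g$ be bounded by $1$. By (2.2) it is enough to consider $t>4$. Let $n$ satisfy $4^{n-1}<t\le4^n$.

Let $v'$ be obtained from $v$ by replacing each $\chi_\alpha$ with $1_{U_\alpha}$ in the single term $\zeta_n$. Define $\tau'$ and $c^{v'}_t$ by the same formulas as before. Since $\|v-v'\|_{L^1}\le\eta_n$,
$$|c^v_t-c^{v'}_t|\le|\theta|\,t\,\eta_n. \tag{4.1}$$

As in §3.3, write $|c^{v'}_t|^2$ as an integral over pairs $x=(y,s)$, $x'=(y',s')$. The projection of $\mu$ to $\Sigma$ is at most $2\nu$. So $(y,y')$ is $n$-separated outside a set of pairs of measure at most $4\eta_n$.

Fix a pair for which it is separated. Because $1\le r\le2$, the following hold during the time interval $[0,t]$:

- the two orbits meet only the columns over $R^jy$ and $R^jy'$ with $0\le j\le4^n$;
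- the orbit of $x$ crosses completely the box over $R^jy$ for each $1\le j\le(t-1)/2$.

Thus there are at least $(t-3)/2$ boxes in which $x$ spends time exactly $1$ and $x'$ spends no time. The corresponding variables $\xi_{n,\alpha}$ enter $\tau'_t(x)-\tau'_t(x')$ with coefficient $n^{-2}$. Each contributes to the expectation of the integrand a factor of modulus
$$\left|\frac{\sin(\theta/2n^2)}{\theta/2n^2}\right|\le\exp(-\lambda n^{-4}).$$
Here $\theta$ lies in a compact set $I\subset\mathbb R\setminus\{0\}$, and $\lambda>0$ depends only on $I$. Combining this with (4.1),
$$\mathbb E\,|c^v_t(f,g;\theta)|\le\exp\big(-\lambda n^{-4}(t-3)/4\big)+2\sqrt{\eta_n}+4^n\eta_n\max_I|\theta| .$$

The right side does not depend on $u$, $f$ or $g$. Its integrals over the intervals $(4^{n-1},4^n]$ form a convergent series. So (H1) holds, and Proposition (2.4) proves Theorem B. ∎

## 5. A random set which induces the K-property

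We prove Theorem C. Recall that $S$ is a **K-automorphism** if every two-set partition of zero entropy is trivial.

The idea is to insert a delay of $0$ or $1$ at the foot of each column of a tall tower. This delay will be almost unpredictable, even when a zero-entropy name for $T_B$ is known. That name must then look the same with and without the delay, which forces it to be constant.

Logarithms are natural. We use Kac's formula, Abramov's formula $h(T_V)=h(T)/\mu(V)$ and the Shannon–McMillan theorem. We also use the following standard facts (see [Gl]).

For a finite-valued function $W$ on a system $R$, let $W^-$ be the σ-algebra generated by the $W\circ R^i$ with $i<0$. For an invariant σ-algebra $\mathcal F$, put $h(W\mid\mathcal F)=H(W\mid W^-\vee\mathcal F)$. This quantity is subadditive in $W$. If $\mathcal F$ is generated by the whole process of a finite-valued function $F$, then
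$$h(R,W)\le H(F)+h(W\mid\mathcal F). \tag{5.1}$$

### 5.1. Definition of the random set

Since $h(T)>0$, Sinai's factor theorem gives a set $C$, of measure $p\in(0,\frac12]$, such that the functions $W_j=1_C\circ T^j$ are independent. Let $\beta$ be their common law.

For each $n$, put $M_n=2^n$ and choose a set $V_n$ whose return time lies in $[M_n,2M_n)$. To get one, take a set of positive measure with return time at least $M_n$, cut each column over it into pieces of such heights, and keep the bottoms of the pieces. Then $\mu(V_n)\le1/M_n$.

Let the $u_n$ be independent, with $u_n$ uniform on $\{0,\dots,M_n-1\}$. Set
$$Z_n=V_n\cap T^{-u_n}C,\qquad Z=Z_1\triangle Z_2\triangle\cdots .$$

Fix $A\in\mathcal B$ and put $B=A\triangle Z$. We shall show that almost surely, if $\mu(B)>0$, then $S=T_B$ is a K-automorphism. Fix also a countable dense family $\mathcal D\subset\mathcal B$.

### 5.2. The delay is almost unpredictable

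Fix $n$ and $D\in\mathcal D$, and drop the index $n$ from $V_n$ and $M_n$. Let $R=T_V$, with return time $r$. Entropies are computed for the normalized measure $\mu_V$.

The set $B'=B\triangle Z_n$ does not depend on $u_n$. It agrees with $B$ outside $V$, and
$$1_B=1_{B'}+W_{u_n}\pmod 2\quad\text{on }V. \tag{5.2}$$

For $x\in V$ and $1\le\ell<2M$, let $a_\ell(x)=\#\{0<j<\ell:T^jx\in B'\}$, and let $a(x)=a_{r(x)}(x)$. Define
$$F_\ell(x)=\big(r(x),\ a(x),\ a_\ell(x),\ 1_{B'}(x),\ 1_{B'}(T^\ell x),\ 1_D(T^\ell x)\big).$$
This function takes at most $(4M)^3$ values. Let $\mathcal F_\ell$ be the σ-algebra generated by all the $F_\ell\circ R^i$, $i\in\mathbb Z$. For $0\le u<M$, put
$$\delta(u,\ell)=-\int_V\log\beta(W_u)\,d\mu_V-H(W_u\mid W_u^-\vee\mathcal F_\ell).$$
This is the mean Kullback–Leibler divergence from $\beta$ of the conditional law of $W_u$ given $W_u^-\vee\mathcal F_\ell$. In particular it is non-negative.

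**Lemma (5.3).** *For every $\ell$, we have $\sum_{u=0}^{M-1}\delta(u,\ell)\le3\log(4M)$.*

*Proof.* Let $\Xi=(r,W_0,\dots,W_{r-1})$ be the name of a column, and let $\Xi'=(r,W_M,\dots,W_{r-1})$.

The process of $\Xi$ under $R$ is induced from the factor of $T$ generated by $C$ and $V$. That factor has entropy at least $H(\beta)$. So Abramov's formula gives $h(R,\Xi)\ge H(\beta)/\mu(V)$.

Entropy is at most cross-entropy, so
$$H(\Xi'\mid r)\le-\int_V\sum_{M\le j<r}\log\beta(W_j)\,d\mu_V .$$
By (5.1) and subadditivity,
$$\begin{aligned}
\frac{H(\beta)}{\mu(V)}&\le H(F_\ell)+\sum_{u<M}h(W_u\mid\mathcal F_\ell)+H(\Xi'\mid r)\\
&\le3\log(4M)-\sum_{u<M}\delta(u,\ell)-\int_V\sum_{0\le j<r}\log\beta(W_j)\,d\mu_V .
\end{aligned}$$
By Kac's formula, the last integral equals $-H(\beta)/\mu(V)$. ∎

Now put
$$\Delta_n(D)=\frac1M\sum_{1\le\ell<2M}\delta(u_n,\ell).$$
The numbers $\delta(u,\ell)$ are Borel functions of $B'$, which is independent of $u_n$. So the lemma gives
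$$\mathbb E\,\Delta_n(D)\le \frac{6\log(4M_n)}{M_n}.$$
This is summable in $n$. Hence, almost surely,
$$\Delta_n(D)\to0\qquad\text{for every }D\in\mathcal D. \tag{5.4}$$

From now on we fix an outcome for which (5.4) holds and $\mu(B)>0$.

### 5.3. Sets of zero entropy are invariant

Let $G\subset B$ be such that $\{G,B\setminus G\}$ has zero entropy for $S$. Fix $n$, $D$ and $\ell$ as above, and write $W=W_{u_n}$.

For $x\in V$, let $\tilde x$ be the last point of $B$ strictly before $x$ on its $T$-orbit. Put
$$Y_j(x)=1_G(S^j\tilde x),\qquad Y=(Y_0,\dots,Y_{2M}),\qquad\mathcal H=W^-\vee\mathcal F_\ell\vee Y .$$

**Claim (5.5).** $H(W\mid\mathcal H)=H(W\mid W^-\vee\mathcal F_\ell)$.

*Proof.* Let $Y^{(m)}=(Y_0,\dots,Y_{2Mm})$ and let $\epsilon>0$. By the Shannon–McMillan theorem, some $e^{\epsilon m}$ of the $G$-names of this length carry normalized measure tending to $1$ in $B$. The law of $\tilde x$ is absolutely continuous with respect to $\mu$. So these names also carry $\mu_V$-probability tending to $1$. It follows that $H(Y^{(m)})=o(m)$.

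The column over $x$ contains $N(x)=1_B(x)+a(x)\le 2M$ points of $B$, and $\widetilde{Rx}=S^{N(x)}\tilde x$. By (5.2), $N$ is a function of $W$ and $F_\ell$. Therefore, for $0\le i<m$, the word $Y\circ R^i$ is determined by $Y^{(m)}$, $\mathcal F_\ell$ and $W,\dots,W\circ R^{i-1}$. The chain rule and stationarity give
$$\begin{aligned}
m\,H(W\mid W^-\vee\mathcal F_\ell)&=H\big(W,\dots,W\circ R^{m-1}\mid W^-\vee\mathcal F_\ell\big)\\
&\le H(Y^{(m)})+m\,H(W\mid\mathcal H).
\end{aligned}$$
Divide by $m$ and let $m\to\infty$. The opposite inequality holds because conditioning reduces entropy. ∎

So the conditional law of $W$ given $\mathcal H$ also has mean divergence $\delta(u_n,\ell)$ from $\beta$. By Pinsker's inequality and Jensen's inequality, its mean total variation distance from $\beta$ is at most $\sqrt{\delta(u_n,\ell)}$.

Consider the event that the delay matters at level $\ell$:
$$\Omega_\ell=\big\{x\in V:\ \ell<r(x),\ \ T^\ell x\in B',\ \ Y_{1+a_\ell(x)}(x)\ne Y_{2+a_\ell(x)}(x)\big\}.$$
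It belongs to $\mathcal H$. For $x\in\Omega_\ell$, the point $T^\ell x$ lies in $B$, and
$$1_G(T^\ell x)=Y_{1+a_\ell(x)+1_B(x)}(x).$$

By (5.2), the two values of $W$ give different values to the right side. On the other hand, $1_D(T^\ell x)$ is $\mathcal H$-measurable. So on $\Omega_\ell$, the point $T^\ell x$ lies in $G\triangle D$ exactly when $W$ takes a certain $\mathcal H$-measurable value. Each value has $\beta$-probability at least $p$. Hence
$$p\,\mu_V(\Omega_\ell)\le\mu_V\{x:\ell<r(x),\ T^\ell x\in G\triangle D\}+\sqrt{\delta(u_n,\ell)}. \tag{5.6}$$

Let $J=\{z\in B:1_G(z)\ne1_G(Sz)\}$. The points of $B$ in the column over $x$ are the $S^i\tilde x$ with $1\le i\le a(x)+1_B(x)$.

As $\ell$ runs through the levels $0<\ell<r(x)$ with $T^\ell x\in B'$, the integer $1+a_\ell(x)$ runs through $1,\dots,a(x)$. So the number of $\ell$ with $x\in\Omega_\ell$ equals the number of $i\in\{1,\dots,a(x)\}$ with $S^i\tilde x\in J$. The column contains at most one further point of $J$.

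By Kac's formula, (5.6) and the Cauchy–Schwarz inequality,
$$\mu(J)\le\mu(V)\Big(1+\sum_\ell\mu_V(\Omega_\ell)\Big)\le\frac1{M_n}+\frac1p\Big(\mu(G\triangle D)+\sqrt{2\Delta_n(D)}\Big).$$

Let $n\to\infty$, using (5.4), and then let $D\in\mathcal D$ tend to $G$. We get $\mu(J)=0$. So $G$ is $S$-invariant, and it is trivial by ergodicity. Thus $S$ is a K-automorphism.

### 5.4. Measurability

To apply Definition (1.1), it remains to check that the sets $B$ which induce a K-automorphism form a Borel family. Put $Q_D=\{B\cap D,\,B\setminus D\}$, and compute entropies for the normalized measure on $B$. We show that $T_B$ is a K-automorphism if and only if
$$\sup_{m\ge1}h(T_B^m,Q_D)=H(Q_D)\qquad\text{for all }D\in\mathcal D. \tag{5.7}$$

Suppose that $T_B$ is a K-automorphism. The tail of every finite partition is then trivial, by the Rokhlin–Sinai theorem [Gl]. Therefore
$$h(T_B^m,Q_D)\ge H\Big(Q_D\,\Big|\,\bigvee_{j\ge m}T_B^{-j}Q_D\Big)\longrightarrow H(Q_D).$$

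Conversely, suppose that (5.7) holds. The quantity $h(T_B^m,Q_D)$ is continuous in $D$, uniformly in $m$, so (5.7) extends to all $D\in\mathcal B$. If $h(T_B,Q_D)=0$, then every $h(T_B^m,Q_D)$ vanishes, and so $H(Q_D)=0$.

Finally, the measure of a cylinder of the process $(T_B,Q_D)$ is a Borel function of $B$. Indeed, splitting the cylinder according to the successive return times writes its measure as a countable sum of continuous functions. So (5.7) is a Borel condition, and Theorem C is proved. ∎
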